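\documentclass[aap]{imsart}
\RequirePackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\RequirePackage[numbers]{natbib}
\usepackage[colorlinks=true]{hyperref}
\startlocaldefs
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ee}{\mathbf e}
\newcommand{\He}{\mathrm{He}}
\newcommand{\PLR}{P_{\rm LR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\endlocaldefs
\begin{document}
\begin{frontmatter}
\title{Uniform saddlepoint approximation for a time-integrated logarithm of averaged Gaussian squares}
\author{Claude}
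\date{Autonomous unpublished manuscript}
\runtitle{Uniform approximation for integrated Gaussian powers}
\begin{abstract}
An outage approximation is most useful when its relative error is controlled at every service level. We consider the lower tail of the time-integrated logarithm of the mean of $d$ independent squared Gaussian paths. Xu and Zhao found its leading asymptotics, and obtained relative error $O(d^{-1})$ for Ornstein--Uhlenbeck paths at thresholds separated from zero and from the typical service. We prove a nonasymptotic error bound for the Lugannani--Rice approximation that holds for arbitrary covariances. For bounded multipliers $\theta$ the relative error is $O((\theta+d^{-1/2})/d)$, and this order is attained. If the paths are mean-square H\"older continuous with exponent $1/4$, the error is $O(d^{-1})$ uniformly over all thresholds between zero and the typical service. The exponent cannot be lowered: below $1/4$ there are stationary paths for which the ratio of the probability to its approximation tends to zero with the threshold, for every $d$. The main tool is a Poincar\'e inequality for the nonconvex exponential tilt, with a constant independent of the multiplier and of time discretization.
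\end{abstract}
\begin{keyword}[class=MSC]
\kwdgroup[type=primary]{\kwd{60F10}\kwd{60G15}}
\kwdgroup[type=secondary]{\kwd{60E15}\kwd{60F05}}
\end{keyword}
\begin{keyword}
\kwd{Gaussian processes}\kwd{sharp asymptotics}\kwd{Lugannani--Rice formula}\kwd{Poincar\'e inequality}\kwd{small deviations}
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

A reliability target does not select an asymptotic regime. With a given number of fading modes, the relevant service threshold may lie next to the typical service or close to zero. How accurate is the saddlepoint formula for the outage probability, for which temporal covariances, and does the accuracy persist down to zero service?

Let $X_1,\dots,X_d$ be independent centered continuous Gaussian processes on $[0,T]$. Their covariances $C_i$ satisfy $C_i(t,t)\le M$ and do not all vanish. Put
\begin{equation}
 q(t)=\frac1d\sum_{i=1}^dX_i(t)^2,\qquad
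 S_d=\int_0^T\log(1+q(t))\,dt,\qquad P_d(b)=\Prb(S_d\le b).
 \label{eq:model}
\end{equation}
Multiplying each path by the square root of its power and of the signal-to-noise ratio gives the fading model of Xu and Zhao \cite{XZ}. Here all $d$ covariances may differ, and they may be degenerate. The typical service is $b_0=\int_0^T\log(1+d^{-1}\sum_iC_i(t,t))\,dt$.

Each $b\in(0,b_0)$ determines a multiplier $\theta>0$, which increases from zero to infinity as $b$ decreases from $b_0$ to zero. It also determines a rate $I$, a variance $V$ and a Fredholm factor $D$, recalled in Section~\ref{sec:saddle}. With $r=\sqrt{2dI}$, $u=\theta\sqrt{dV}$, and $\phi,\Phi$ the standard normal density and distribution function, the approximations proposed in \cite{XZ} include
\begin{equation}
 P_0=\phi(r)\frac Du,\qquad
 \PLR=\Phi(-r)+\phi(r)\Big(\frac Du-\frac1r\Big).
 \label{eq:approximations}
\end{equation}

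\medskip\noindent\textit{Related work.}
The closest results are those of \cite{XZ}, which concern a fixed finite list of covariances. Theorem~4.1 there gives $P_d(b)/P_0\to1$ at a positive limiting multiplier, without a rate. Theorem~4.6 bounds the relative error of $\PLR$ by $C(\theta+d^{-1/2})$ for small $\theta$, and shows that it tends to zero uniformly in that range. Theorem~5.1 gives the order $d^{-1}$ for stationary Ornstein--Uhlenbeck (OU) paths, when the type proportions are bounded below and $\theta$ lies in a compact subset of $(0,\infty)$. Its proof uses the radial diffusion. None of these statements allows $b\downarrow0$.

For sums of independent real variables, the accuracy of the second formula in \eqref{eq:approximations} is classical \cite{LR,Daniels}. Albeverio and Liang \cite{AL} expand Laplace transforms of nonlinear functionals of Banach-valued sample means, but squared Gaussian paths fail their square-exponential moment condition. Delgadino, Gvalani and Rosenzweig \cite{DGR} obtain determinant limits, with a sharp regularity threshold, for singular pair interactions at fixed temperature. The limit $b\downarrow0$ at fixed $d$ is a small-deviation problem; the theory for quadratic functionals is surveyed in \cite{NP}.

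Several devices used below have precedents. The gamma representation of $e^{-\theta S_d}$ appears in \cite[Section~7]{XZ}, where it serves to compare covariances. Combining convexity of a log determinant in logarithmic variables with the Brascamp--Lieb inequality \cite{BL} is a method of Spencer and Zirnbauer \cite{SZ} and Brydges and Spencer \cite{BS}. Buchholz, Cotar and Schweiger \cite{BCS} use mixtures to prove Poincar\'e inequalities for nonconvex gradient models. Approximate integration by parts under a Gibbs law underlies the normal approximations of Lambert, Ledoux and Webb \cite{LLW}. For expansions obtained by iterating Stein's equation, see Barbour \cite{Barbour} and Mansanarez, Poly and Swan \cite{MPS}. Our last contour computation is the substitution of Bleistein \cite{Bleistein}.

\medskip\noindent\textit{Main results.}
Theorem~\ref{thm:main} bounds the relative error of $\PLR$ in terms of one explicit function of the saddle. Its constants depend only on $M$ and $T$. It also bounds the total variation distance between the conditional service deficit and its exponential limit. The principal consequence is
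\begin{equation}
 \Big|\frac{P_d(b)}{\PLR}-1\Big|\le\frac Cd\Big(\min(\theta,1)+\frac1{\sqrt d}\Big).
 \label{eq:headline}
\end{equation}
Corollary~\ref{cor:arbitrary} proves this for arbitrary covariances and $0<\theta\le\theta_+$, for any fixed $\theta_+$. It removes the OU, proportion and lower multiplier restrictions from the $O(d^{-1})$ bound for $\PLR$ in \cite[Theorem~5.1]{XZ}, and it divides the bound of \cite[Theorem~4.6]{XZ} by $d$. Section~\ref{sec:frozen} shows that the order in \eqref{eq:headline} is attained.

It is natural to ask whether \eqref{eq:headline} holds on the whole interval $0<b<b_0$. The answer depends on the exponent in
\begin{equation}
 \E(X_i(t)-X_i(s))^2\le L|t-s|^{2H}\qquad\text{for all }i,s,t.
 \label{eq:holder}
\end{equation}
If $H\ge1/4$, it does (Theorem~\ref{thm:whole}). This covers OU paths and Brownian motion. If $H>1/4$ and some covariance has infinite rank, the formula is also asymptotically exact as $b\downarrow0$ for each fixed $d\ge1$. For every $H<1/4$, however, there is a stationary model satisfying \eqref{eq:holder} in which $P_d(b)/\PLR\to0$ as $b\downarrow0$, for every $d$ (Theorem~\ref{thm:rough}).

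The proofs work under the exact tilt $e^{-d\theta S_d}\,d\Prb$. Its potential is in general nonconvex, but it satisfies a Poincar\'e inequality uniformly in $\theta$ (Theorem~\ref{thm:poincare}). This determines the Laplace transform of $S_d$ to relative order $d^{-1}$ (Proposition~\ref{prop:laplace}). Stein's equation shows that the tilted service law is normal up to a polynomial factor, and the real Laplace transform then identifies the polynomial. Our constants are not evaluated numerically. We do not treat $b>b_0$, rates for the conditional power profile, or a corrected formula below $H=1/4$.

\section{The saddle and its analytic continuation}
\label{sec:saddle}

Unless stated otherwise, positive constants $c,C$, including those implied by $O(\cdot)$ and $\asymp$, depend only on $M$, $T$ and fixed integers such as the order of a moment. Time integrals are over $[0,T]$. Kernels are identified with operators on $L^2$, and functions with multiplication operators.

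\subsection{Setting and reduction to a grid}

For a bounded positive function $f$, put
\[
 C_{i,f}=C_i^{1/2}(\Id+2C_i^{1/2}fC_i^{1/2})^{-1}C_i^{1/2},\qquad
 m_f(t)=\frac1d\sum_iC_{i,f}(t,t).
\]
Thus $C_{i,f}=(C_i^{-1}+2f)^{-1}$ is the covariance of $X_i$ under the weight $\exp(-\int fX_i^2)$. It decreases in $f$, and for $\kappa\ge1$,
\begin{equation}
 C_{i,f}\preceq C_i,\qquad C_{i,f}\preceq(2f)^{-1},\qquad
 2C_{i,f}fC_{i,f}\preceq C_{i,f},\qquad C_{i,f}\preceq\kappa C_{i,\kappa f}.
 \label{eq:resolvent}
\end{equation}

We recall the construction of \cite[Section~2]{XZ}. The derivative of the map $\ell\mapsto\log\theta-\log(1+m_{e^\ell})$ at $\ell=\log f$ has kernel $2d^{-1}\sum_iC_{i,f}(t,s)^2f(s)/(1+m_f(t))$. By \eqref{eq:resolvent}, its row integrals are at most $q_0=M/(1+M)$. The map is therefore a $q_0$-contraction in the supremum norm, and $g(1+m_g)=\theta$ has a unique positive solution. Write
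\begin{gather*}
 A_i=C_{i,g},\qquad m=m_g,\qquad w=\frac1{1+m}=\frac g\theta,\qquad
 \bar A(t,s)^2=\frac1d\sum_iA_i(t,s)^2,\\
 K(t,s)=2\theta w(t)w(s)\bar A(t,s)^2,\qquad J=(\Id-K)^{-1},\qquad v=J1,\\
 B(\theta)=\int\log(1+m),\qquad V=\frac1\theta\langle1,Kv\rangle,\qquad D=\det(\Id-K)^{-1/2},\\
 I=\frac1{2d}\sum_i\log\det(\Id+2C_i^{1/2}gC_i^{1/2})-\int gm,\qquad \Lambda=I+\theta B.
\end{gather*}
Implicit differentiation gives $\partial_\theta g=wv$, $B'=-V<0$ and $\Lambda'=B$. As $\theta\downarrow0$, we have $B\to b_0$, $\Lambda\to0$ and $D\to1$. As $\theta\to\infty$, we have $\tr A_i\to0$ and hence $B\to0$. Throughout, $b=B(\theta)$.

The errors will be expressed through
\[
 \Theta=1+\theta,\quad\lambda=\frac\theta\Theta,\quad a_i(t)=A_i(t,t),\quad
 a=\max_{i,t}a_i(t),\quad\alpha(t)=\frac1d\sum_ia_i(t)^2,
\]
and
\begin{equation}
 \eta=\frac1d\left[\frac1{\Theta^2V}+\frac1V\Big(\int\alpha\Big)^2+\Theta a^3\right].
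 \label{eq:eta}
\end{equation}
We have $a\le M$ and $(1+M)^{-1}\le w\le1$, and \eqref{eq:resolvent} gives
\begin{equation}
 \|A_i\|\le\frac C\Theta,\qquad\int A_i(t,s)^2ds\le\frac{Ca_i(t)}\Theta,\qquad
 \int K(t,s)\,ds\le\min(a,q_0).
 \label{eq:rows}
\end{equation}
Hence, on $L^\infty$, $\|J\|\le1+M$ and $\|J-\Id\|\le Ca$. Also $1\le v\le1+M$, $D\ge1$, and
\begin{equation}
 V\asymp\iint\bar A^2=\frac1d\sum_i\|A_i\|_{\rm HS}^2\le\frac{Ca}\Theta.
 \label{eq:V}
\end{equation}
The rate $I$ is the sum of $(-\log(1-p)-p)/(2d)\ge p^2/(4d)$ over the eigenvalues $p$ of all the operators $2A_i^{1/2}gA_i^{1/2}$. Therefore $I\ge c\theta^2V$, that is,
\begin{equation}
 r\ge cu.
 \label{eq:ru}
\end{equation}

It suffices to prove Proposition~\ref{prop:laplace} and Theorem~\ref{thm:main} on a grid. Divide $[0,T]$ into $N$ cells of length $\delta=T/N$. On each cell replace $X_i$ by its midpoint value plus an independent normal variable of variance $1/N$. The new covariance matrices are positive definite, their diagonals are at most $M+1$, and the corresponding step kernels converge uniformly to $C_i$. The identities
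\[
 C'_f-C_f=(\Id-2C'_ff)(C'-C)(\Id-2fC_f),\qquad C_{f'}-C_f=-2C_{f'}(f'-f)C_f
\]
and the uniform contraction show that $g$, $A_i$ and $K$ converge uniformly. Thus $B,V,a,\eta$ converge. So do $D$ and $I$, by $2\log D=\sum_j\tr K^j/j$ and $\log\det(\Id+2C_ig)=2\int_0^1\int g(t)C_{i,\sigma g}(t,t)\,dt\,d\sigma$.

The grid services converge almost surely or in $L^1$ to $S_d$. The law of $S_d$ has no atoms: after regressing a nonzero path on a nondegenerate evaluation, $S_d$ is a nonconstant real analytic function of that evaluation \cite[Section~6]{XZ}. Hence Laplace transforms and tail probabilities converge, and the conditional laws of the deficit converge weakly. Total variation distance is lower semicontinuous under weak convergence, so all the bounds pass to the limit.

From here to the end of Section~\ref{sec:sharp}, all proofs take place on such a grid, and no constant depends on $N$. We keep the integral notation. The symbol $\nabla_i$ denotes the $L^2$ gradient in $X_i$, and $\ee_t$ is $\delta^{-1}$ times the indicator of the cell of $t$, so that $\langle\ee_t,f\rangle=f(t)$.

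\subsection{The complex saddle branch}

\begin{lemma}[Uniform analyticity]
\label{lem:analytic}
The functions $B$, $\Lambda$ and $\log D$ extend holomorphically to the disc $|\tau-\theta|\le c\Theta$, where
\[
 |B(\tau)-B(\theta)|\le C\Theta V,\qquad|\log D(\tau)|\le C\Theta\int\alpha.
\]
Here $\Theta,V,\alpha$ are evaluated at $\theta$.
\end{lemma}

\begin{proof}
For complex $k$ with $\|k\|_\infty\le c\Theta$, the operator $E_i=2A_i^{1/2}wkA_i^{1/2}$ has norm at most $1/2$. The continuation of $C_{i,g+wk}$ is
\[
 A_i^k=A_i^{1/2}(\Id+E_i)^{-1}A_i^{1/2}=A_i-2A_iwkA_i+4A_iwkA_i^kwkA_i.
\]
These two expressions and \eqref{eq:rows} give
\begin{gather*}
 |A_i^k(t,s)|^2\le4a_i(t)a_i(s),\qquad\int|A_i^k(t,s)|^2ds\le C/\Theta,\\
 |A_i^k(t,t)-a_i(t)|\le C\|k\|_\infty\int A_i(t,s)^2ds.
\end{gather*}
Put $\varrho(k)=w(m_{g+wk}-m)$. Then $|\varrho(k)(t)|\le C\|k\|_\infty\int\bar A(t,s)^2ds\le C\|k\|_\infty/\Theta$.

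The saddle equation at $\tau$ reads $(\theta+k)(1+\varrho(k))=\tau$. Its left side is holomorphic in $k$, is bounded by $C\Theta$, and has derivative $\Id-K$ at zero. By Cauchy's estimates, its nonlinear part has Lipschitz constant $C\epsilon$ on the ball of radius $\epsilon\Theta$, for small $\epsilon$. Since $J$ is bounded, the contraction principle gives a holomorphic solution with $\|k(\tau)\|_\infty\le C|\tau-\theta|$ on a disc of radius $c\Theta$. For real $\tau>0$ it is the positive saddle, by uniqueness. Now $B(\tau)-B(\theta)=\int\log(1+\varrho)$, and \eqref{eq:V} gives the first bound. Extend $\Lambda$ as a primitive of $B$.

The continued kernel $K_\tau$ is symmetric and has absolute row integrals at most $C$. After shrinking the disc, Cauchy's estimates bound them by $q_1=(1+q_0)/2$. Moreover $|K_\tau(t,s)|\le C\Theta(\alpha(t)+\alpha(s))$. Both $|\tr K_\tau|$ and $\|K_\tau\|_{\rm HS}^2$ are therefore at most $C\Theta\int\alpha$. Summing $|\tr K_\tau^j|\le q_1^{j-2}\|K_\tau\|_{\rm HS}^2$ over $j\ge2$ proves the second bound.
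\end{proof}

\section{A Poincar\'e inequality for the nonlinear tilt}
\label{sec:poincare}

Let $\Et$ denote expectation under the law proportional to $e^{-d\theta S_d}\,d\Prb$. Variances and $L^p$ norms in the next three sections refer to this law. Test functions are smooth, with polynomial growth of the function and its derivatives. Put
\[
 g_X=\frac\theta{1+q},\qquad\Gamma(F)=\sum_i\langle\nabla_iF,C_{i,g_X}\nabla_iF\rangle,\qquad
 \kappa=(1+2M/d)^2.
\]

\begin{theorem}[Uniform spectral gap]
\label{thm:poincare}
For every grid, every $d\ge1$ and every $\theta>0$,
\[
 \Var F\le(1+M)\,\kappa\,\Et\Gamma(F).
\]
\end{theorem}

\subsection{The gamma mixture}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Given $X$, let the values $\gamma(t)$ on different cells be independent gamma variables with shape $d\delta\theta$ and rate $d\delta(1+q(t))$. Their conditional mean is $g_X$, and their normalizing constants cancel $e^{-d\theta S_d}$. Consequently, given $\gamma$, the paths are independent centered Gaussians with covariances $C_{i,\gamma}$.

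\emph{The mixing variables.} The density of $\ell=\log\gamma$ is proportional to $e^{-U}$, where
\[
 U(\ell)=d\int(e^\ell-\theta\ell)+\frac12\sum_i\log\det(\Id+2C_ie^\ell).
\]
Expansion in principal minors writes each determinant as a polynomial in the $e^{\ell(t)}$ with nonnegative coefficients. Its logarithm is thus convex in $\ell$, and $\nabla^2U\succeq\operatorname{diag}(d\delta\gamma(t))$.

The Brascamp--Lieb inequality \cite[Theorem~4.1]{BL} states that $\Var\Psi\le\Et[\nabla\Psi^{\mathsf T}(\nabla^2U)^{-1}\nabla\Psi]$ for a density $e^{-U}$ with positive-definite Hessian. Take $\Psi=\Et[F\mid\gamma]$. Its derivative in $\ell(t)$ is $-d\delta\gamma(t)k(t)$, where $k(t)=\Cov(F,q(t)\mid\gamma)$. Hence $\Var\Psi\le\Et\,d\int\gamma k^2$. By Wick's formula, $2k(t)k(s)\le k(t)^2+k(s)^2$ and \eqref{eq:resolvent},
\[
 \Var\Big(\int\gamma kq\Bigm|\gamma\Big)
 =\frac2{d^2}\sum_i\iint(\gamma k)(t)(\gamma k)(s)C_{i,\gamma}(t,s)^2\,dt\,ds\le\frac Md\int\gamma k^2.
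\]
Since $\int\gamma k^2=\Cov(F,\int\gamma kq\mid\gamma)$, Cauchy--Schwarz gives $d\int\gamma k^2\le M\Var(F\mid\gamma)$. The variance decomposition and the Gaussian Poincar\'e inequality now yield
\[
 \Var F\le(1+M)\Et\Var(F\mid\gamma)\le(1+M)\Et\sum_i\langle\nabla_iF,C_{i,\gamma}\nabla_iF\rangle.
\]

\emph{Averaging the covariance.} It remains to prove
\begin{equation}
 \Et[C_{i,\gamma}\mid X]\preceq\kappa\,C_{i,g_X}.
 \label{eq:average}
\end{equation}
All expectations in this step are conditional on $X$. Fix $f$ and put $\psi=C_{i,\gamma}f$. Size biasing by $\gamma(s)$ replaces $\gamma$ by $\gamma+\xi\ee_s$, where $\xi$ is an independent exponential variable of mean $1/(d(1+q(s)))\le1/d$. By the rank-one resolvent formula, this divides $\psi(s)$ by $1+2\xi C_{i,\gamma}(s,s)\le1+2M\xi$. Jensen's inequality in $\xi$ gives $\Et[\gamma(s)\psi(s)^2]\ge\kappa^{-1}g_X(s)\Et\psi(s)^2$. Therefore
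\[
 \Et\langle f,\psi\rangle=\Et\langle\psi,(C_i^{-1}+2\gamma)\psi\rangle
 \ge\frac1\kappa\Et\langle\psi,C_{i,g_X}^{-1}\psi\rangle
 \ge\frac{(\Et\langle f,\psi\rangle)^2}{\kappa\langle f,C_{i,g_X}f\rangle},
\]
which is \eqref{eq:average}.
\end{proof}

Write $F\prec\epsilon$ if $\|F\|_p\le C_p\epsilon$ for every finite $p$, uniformly in the time arguments and indices. By H\"older's and Minkowski's inequalities, such bounds may be multiplied, summed and integrated. Applying Theorem~\ref{thm:poincare} to $F_0^{p/2}$, where $F_0=F-\Et F$, gives $\|F_0\|_p^p\le\|F_0\|_{p/2}^p+C_p\|F_0\|_p^{p-2}\|\Gamma(F)\|_{p/2}$ for $p=4,8,\dots$. By induction,
\begin{equation}
 \Gamma(F)\prec\epsilon^2\quad\Longrightarrow\quad F-\Et F\prec\epsilon.
 \label{eq:Lp}
\end{equation}

\subsection{Moment bounds at the saddle scale}

Put
\[
 y=w(q-m),\qquad z=\frac y{1+y},\qquad z'=\frac1{(1+y)^2},\qquad
 \mathcal R=d\theta\int\big(y-\log(1+y)\big).
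\]
Then $1+y=w(1+q)\ge(1+M)^{-1}$ and $g_X=g/(1+y)$. Let $Q$ be the product Gaussian law with covariances $A_i$. The tilted law is proportional to $e^{\mathcal R}Q$, and
\begin{equation}
 \E e^{-d\theta S_d}=e^{-d\Lambda}\,\E_Qe^{\mathcal R}.
 \label{eq:change}
\end{equation}
Since $\nabla_i\mathcal R=2gzX_i$, Gaussian integration by parts gives, for deterministic $f$,
\begin{equation}
 \Et[\langle f,X_i\rangle F]=\Et\langle A_if,\nabla_iF\rangle+2\Et[\zeta_i(f)F],\qquad
 \zeta_i(f)=\int(A_if)\,gzX_i.
 \label{eq:ibp}
\end{equation}
Write $|f|_i^2=\langle f,A_if\rangle$, so that $2\int g(A_if)^2\le|f|_i^2$. Abbreviate $\zeta_i(\ee_t)$ to $\zeta_i(t)$.

\begin{lemma}[Linear and bilinear statistics]
\label{lem:moments}
For deterministic $f,f',f_i,f_i'$,
\begin{gather}
 \langle f,C_{i,g_X}f\rangle\prec|f|_i^2,\qquad\langle f,X_i\rangle\prec|f|_i,\qquad
 \zeta_i(f)\prec|f|_i\,a/\sqrt d,\label{eq:linear}\\
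 \big|\Et[\langle f,X_i\rangle\langle f',X_i\rangle]-\langle f,A_if'\rangle\big|\le C|f|_i|f'|_i\,a/d,\label{eq:bias}\\
 \sum_i\big(\langle f_i,X_i\rangle\langle f_i',X_i\rangle-\langle f_i,A_if_i'\rangle\big)
 \prec\Big(\sum_i|f_i|_i^2|f_i'|_i^2\Big)^{1/2}.\label{eq:bilinear}
\end{gather}
In particular, $y(t)\prec\sqrt{\alpha(t)/d}\le a/\sqrt d$ and $|\Et y(t)|+|\Et z(t)|\le Ca^2/d$.
\end{lemma}

\begin{proof}
\emph{Linear statistics.} The mixture representation and $C_{i,\gamma}\preceq C_i$ give $q(t)\prec1$. For a positive potential $\psi$,
\begin{equation}
 \langle f,C_{i,\psi}f\rangle=\min_k\Big\{\langle f-k,C_i(f-k)\rangle+\int\frac{k^2}{2\psi}\Big\},
 \label{eq:minimum}
\end{equation}
with minimizer $k=2\psi C_{i,\psi}f$. Use the minimizer for $g$ as a competitor for $g_X$ to get
\begin{equation}
 C_{i,g_X}\preceq A_i+2A_igyA_i.
 \label{eq:tangent}
\end{equation}
Since $y(t)\prec1$, this proves the first bound in \eqref{eq:linear}. The tilted law is invariant under $X_i\mapsto-X_i$, so \eqref{eq:Lp} gives the second. These two bounds and \eqref{eq:Lp} give \eqref{eq:bilinear} with the sum centered at its expectation. In particular, $q(t)\prec a$ and $q(t)-\Et q(t)\prec a/\sqrt d$.

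\emph{The mean power.} Put $\bar q=\Et q=\Et m_\gamma$ and $\bar g=\theta/(1+\bar q)$. By \eqref{eq:minimum}, $m_\psi$ is concave in $1/\psi$. Together with \eqref{eq:average}, this gives $\bar q\le\kappa\Et m_{g_X}\le\kappa m_{\bar g}$. Convexity of the matrix inverse gives $\bar q\ge m_{\Et\gamma}$, and
\[
 \frac{\Et\gamma}{\bar g}=\Et\frac{1+\bar q}{1+q}=1+\Et\frac{(q-\bar q)^2}{(1+q)(1+\bar q)}\le1+\frac Cd.
\]
Thus $m_{\bar g}\le(1+C/d)\bar q$ by \eqref{eq:resolvent}, and $|\bar q-m_{\bar g}|\le Ca/d$. The contraction of Section~\ref{sec:saddle} therefore moves $\log\bar g$ by at most $Ca/d$, so $\|\log\bar g-\log g\|_\infty\le Ca/d$. Since $g/\bar g=1+\Et y$, we obtain $|\Et y|\le Ca/d$. It follows that $y,z\prec a/\sqrt d$ and $|\Et z|\le Ca/d$.

\emph{The covariance bias.} The variable $\zeta_i(f)$ is odd in $X_i$, and
\[
 \nabla_j\zeta_i(f)=(A_if)\,g\,\big(z\mathbf1_{\{j=i\}}+2d^{-1}z'wX_iX_j\big).
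\]
Using $C_{j,g_X}\preceq(1+q)/(2\theta)$, we find
\[
 \Gamma(\zeta_i(f))\le C\int g(A_if)^2(1+q)(z^2+X_i^2q/d)\prec|f|_i^2a^2/d.
\]
This completes \eqref{eq:linear}. Two applications of \eqref{eq:ibp} show that the difference in \eqref{eq:bias} equals
\begin{equation}
 2\Et[\zeta_i(f)\langle f',X_i\rangle]
 =2\int(A_if)(A_if')\,g\,\Et\Big[z+\frac2dz'wX_i^2\Big]+4\Et[\zeta_i(f)\zeta_i(f')].
 \label{eq:exactbias}
\end{equation}
Cauchy--Schwarz proves \eqref{eq:bias}. Summing \eqref{eq:bias} over $i$ bounds the mean in \eqref{eq:bilinear}. Taking all test functions equal to $\ee_t$ gives the last assertions, since $|z-y|\le Cy^2$.
\end{proof}

\section{The Laplace transform at every multiplier}
\label{sec:laplace}

The first bound below needs no smallness assumption. The second identifies the leading error in the case needed for the counterexample.

\begin{proposition}[Error of the Fredholm factor]
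\label{prop:laplace}
Define $R(\theta)$ by $\E e^{-d\theta S_d}=De^{-d\Lambda+R(\theta)}$. For all $d\ge1$ and $\theta>0$,
\begin{equation}
 |R(\theta)|\le C\theta a^3/d.
 \label{eq:laplace}
\end{equation}
Suppose in addition that the $C_i$ coincide and depend only on $t-s$ modulo $T$. Then $g$ is constant, $A_i=A$ and $A(t,t)=a$. With $\beta=2ga^{-1}\int A(t,s)^2ds$ and $\beta_4=2ga^{-3}\int A(t,s)^4ds\le\beta\le1$,
\begin{equation}
 R(\theta)=\frac{T\theta a^3}d\Big(2\beta+\beta_4-\frac83+O(a)\Big).
 \label{eq:second}
\end{equation}
\end{proposition}

\begin{proof}
\emph{A moment identity.} Define
\begin{gather*}
 \widehat K(t,s)=\frac{2\theta w(t)w(s)}d\sum_iA_i(t,s)X_i(t)X_i(s),\qquad\Delta=\widehat K-K,\\
 \mathcal D_tF=\frac{w(t)}d\sum_iX_i(t)(A_i\nabla_iF)(t),\qquad
 \omega=\widehat Kz-Ky=\Delta z+K(z-y).
\end{gather*}
Then $\mathcal D_ty(s)=\widehat K(t,s)/(d\theta)$. Lemma~\ref{lem:moments} gives
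\begin{equation}
 \Delta(t,s)\prec\theta a\bar A(t,s)/\sqrt d,\qquad|\Et\Delta(t,s)|\le C\theta a^2\bar A(t,s)/d.
 \label{eq:Delta}
\end{equation}
Apply \eqref{eq:ibp} with $f=\ee_t$ and test function $X_i(t)F$, and average over $i$. The result is
\begin{equation}
 \Et[Fy(t)]=\Et\mathcal D_tF+\Et[F(\widehat Kz)(t)],\quad\text{or}\quad
 \Et[Fy]=J\big(\Et\mathcal D_\bullet F+\Et[F\omega]\big).
 \label{eq:loop}
\end{equation}

We claim that $\omega(t)$ and $(\Delta z)(t)$ are both $\prec a^2/d$. Their difference is $K(z-y)\prec a^3/d$, and $F=1$ gives $\Et\omega=(\Id-K)\Et y=O(a^2/d)$. For the fluctuations, compute
\begin{equation}
 \nabla_j(\Delta z)(t)=\frac{2w(t)}d\big[\zeta_j(t)\ee_t+X_j(t)A_j(t,\cdot)gz\big]+\frac2d\Delta(t,\cdot)z'wX_j.
 \label{eq:gradient}
\end{equation}
Use \eqref{eq:linear} for the first term and $C_{j,g_X}\preceq(1+q)/(2\theta)$ for the other two. Then $\Gamma((\Delta z)(t))$ is at most a constant times
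\[
 \frac1{d^2}\sum_j\Big[\zeta_j(t)^2C_{j,g_X}(t,t)+\theta X_j(t)^2\!\int A_j(t,\cdot)^2z^2(1+q)\Big]
 +\frac1{d\theta}\int\Delta(t,\cdot)^2q(1+q).
\]
Each of the three terms is $\prec a^4/d^2$, by \eqref{eq:rows} and \eqref{eq:Delta}. This proves the claim. Since $\|J-\Id\|\le Ca$, it follows that
\begin{equation}
 \Et[Fy(t)]=\Et\mathcal D_tF+O\Big(a\sup_{t'}|\Et\mathcal D_{t'}F|+\frac{a^2}d\|F\|_2\Big).
 \label{eq:response}
\end{equation}

\emph{Three applications.} Take $F=X_i(s)X_i(s')$ in \eqref{eq:response}. By \eqref{eq:bias} and $w=1+O(a)$,
\begin{equation}
 \Et[X_i(s)X_i(s')y(t)]=\frac2dA_i(t,s)A_i(t,s')+O(a^3/d).
 \label{eq:mixed}
\end{equation}
The same holds with $z(t)$ in place of $y(t)$. For $F=y(s)y(s')$ we have $d\theta\,\mathcal D_tF=\widehat K(t,s)y(s')+\widehat K(t,s')y(s)$. Hence \eqref{eq:response} and \eqref{eq:mixed} give
\begin{equation}
 \Et[y(t)y(s)y(s')]=\frac8{d^3}\sum_iA_i(t,s)A_i(s,s')A_i(s',t)+O(a^4/d^2).
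 \label{eq:third}
\end{equation}

Finally take $F=(\Delta z)(t)$. By \eqref{eq:gradient},
\begin{equation}
\begin{aligned}
 \mathcal D_{t'}F={}&\frac{2w(t')w(t)}{d^2}\sum_iX_i(t')\Big[A_i(t',t)\zeta_i(t)+X_i(t)\!\int A_i(t',s)A_i(t,s)(gz)(s)\,ds\Big]\\
 &+\frac1{d\theta}\int\Delta(t,s)z'(s)\widehat K(t',s)\,ds.
\end{aligned}
\label{eq:DF}
\end{equation}
The first line has expectation $O(a^3/d^2)$. Indeed, $\Et[X_i(t')\zeta_i(t)]=O(a^2/d)$ by \eqref{eq:bias} and \eqref{eq:exactbias}, while \eqref{eq:mixed} applies under the integral and $\int|A_i(t',\cdot)A_i(t,\cdot)|g\le a$. In the second line write
\[
 z'\widehat K=K+(z'-1)K+(z'-1)\Delta+\Delta,\qquad z'-1\prec a/\sqrt d.
\]
By \eqref{eq:rows} and \eqref{eq:Delta}, the first three terms contribute $O(a^4/d^2)$ to the expectation. The last contributes
\begin{equation}
 \frac1{d\theta}\int\Et[\Delta(t,s)\Delta(t',s)]\,ds=O(a^3/d^2).
 \label{eq:DeltaDelta}
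\end{equation}
Since $z-y=-y^2+O(|y|^3)$, \eqref{eq:third} gives $\Et[y(t')(K(z-y))(t)]=O(a^4/d^2)$. Thus \eqref{eq:response} yields
\[
 \Et[y(t')\omega(t)]=\Et\mathcal D_{t'}(\Delta z)(t)+O(a^4/d^2)=O(a^3/d^2).
\]

\emph{The mean of $\mathcal R$.} Insert $F=y(t)$ in the second form of \eqref{eq:loop}. The last estimate and \eqref{eq:Delta} give
\begin{equation}
 \Et y(t)^2=\frac{(JK)(t,t)}{d\theta}+\frac{\Et\Delta(t,t)}{d\theta}+\Et\mathcal D_t(\Delta z)(t)+O(a^4/d^2),
 \label{eq:variance}
\end{equation}
and the two middle terms are $O(a^3/d^2)$. Since $y-\log(1+y)=y^2/2-y^3/3+O(y^4)$, we conclude that
\begin{equation}
 \Et\mathcal R=\tfrac12\tr(JK)+O(\theta a^3/d).
 \label{eq:meanR}
\end{equation}

\emph{Interpolation.} For $0<\sigma\le1$, the law proportional to $e^{\sigma\mathcal R}Q$ is the tilted law for the priors $C_{i,(1-\sigma)g}$ and the multiplier $\sigma\theta$. This model has the same bound $M$ and the saddle $\sigma g$. Its $A_i$, $m$ and $y$ are unchanged, while $K$ and $\mathcal R$ are multiplied by $\sigma$. Applying \eqref{eq:meanR} to it gives
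\[
 \frac d{d\sigma}\log\E_Qe^{\sigma\mathcal R}=\tfrac12\tr\big(K(\Id-\sigma K)^{-1}\big)+O(\theta a^3/d).
\]
Integration over $\sigma$ and \eqref{eq:change} prove \eqref{eq:laplace}.

\emph{The stationary coefficient.} The potential is constant by uniqueness of the saddle. Formula \eqref{eq:exactbias} and $\Et z=O(a^2/d)$ give
\[
 \Et X_i(t)^2-a=2\Et[X_i(t)\zeta_i(t)]=2\beta a^2/d+O(a^3/d).
\]
Next let $Z=d^{-1}\sum_iX_i(t)X_i(s)-A(t,s)$, so that $\Delta(t,s)=2\theta w^2A(t,s)Z$. Apply \eqref{eq:ibp} with $f=\ee_t$ and test function $X_i(s)Z$, and average over $i$. Since $Z\prec a/\sqrt d$ and $X_i(s)\zeta_i(t)\prec a^2/\sqrt d$, we obtain $\Et Z^2=(a^2+A(t,s)^2+O(a^3))/d$.

We can now evaluate the middle terms of \eqref{eq:variance} in units of $a^3/d^2$, with errors $O(a)$. The term containing $\Et\Delta(t,t)$ is $4\beta$. The two terms in the first line of \eqref{eq:DF} give $2\beta$ and, by \eqref{eq:mixed}, $2\beta_4$. The integral \eqref{eq:DeltaDelta} gives $2\beta+2\beta_4$. The total is $8\beta+4\beta_4$, and in the same units $\Et y(t)^3$ equals $8$. The error in \eqref{eq:meanR} is therefore
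\[
 \frac{T\theta a^3}d\Big(4\beta+2\beta_4-\frac83+O(a)\Big).
\]
The interpolation multiplies $\beta$ and $\beta_4$ by $\sigma$, and integration gives \eqref{eq:second}.
\end{proof}

\section{Sharp probabilities with a uniform relative error}
\label{sec:sharp}

\begin{theorem}[Nonasymptotic relative error]
\label{thm:main}
There are $c,C>0$, depending only on $M$ and $T$, with the following property. Let $d\ge1$ and $\theta>0$, and put $b=B(\theta)$ and $\lambda=\theta/(1+\theta)$. If the quantity $\eta$ in \eqref{eq:eta} is at most $c$, then $\PLR>0$ and
\begin{equation}
 \Big|\frac{P_d(b)}{\PLR}-1\Big|\le C\eta\,(\lambda+\sqrt\eta).
 \label{eq:main}
\end{equation}
If moreover $\eta\le c\lambda^2$, then
\begin{equation}
 \Big|\frac{P_d(b)}{P_0}-1\Big|
 +\big\|\mathcal L\big(\theta d(b-S_d)\mid S_d\le b\big)-\operatorname{Exp}(1)\big\|_{\rm TV}\le\frac{C\eta}{\lambda^2}.
 \label{eq:deficit}
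\end{equation}
\end{theorem}

Throughout this section $\eta$ is small, and
\[
 \varepsilon=\sqrt\eta,\qquad\varepsilon_0=\frac1{\Theta\sqrt{dV}}=\frac\lambda u\le\varepsilon,\qquad
 \eta_*=\eta(\lambda+\varepsilon).
\]
The standardized service is $W=\sqrt{d/V}(S_d-b)=\sqrt{d/V}\int\log(1+y)$. With $h_u(x)=e^{ux}\mathbf1_{\{x\le0\}}$, a change of measure gives
\begin{equation}
 P_d(b)=De^{-dI+R(\theta)}\,\Et h_u(W),\qquad|R(\theta)|\le C\eta_*.
 \label{eq:tail}
\end{equation}
Lemma~\ref{lem:field} provides an approximate Gaussian integration by parts for $W$. Lemma~\ref{lem:expansion} converts it into an expansion of $\Et h_u(W)$.

\subsection{Integration by parts for the service}

Define the derivations
\[
 \mathcal YF=\Theta\sum_i\langle A_ivwX_i,\nabla_iF\rangle,\qquad
 \mathcal XF=\varepsilon_0\mathcal YF=\sqrt{d/V}\int v(t)\,\mathcal D_tF\,dt.
\]

\begin{lemma}[An approximate Stein identity]
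\label{lem:field}
Put $U_1=1-\mathcal XW$. There is a smooth function $U_2$ such that $\Et[(W-U_2)F]=\Et\mathcal XF$ for all test functions $F$, and
\[
 U_1\prec\varepsilon_0,\qquad\mathcal X^kU_j\prec\varepsilon^{(k+1)/3}\quad(j=1,2,\ k\ge0).
\]
\end{lemma}

\begin{proof}
\emph{Derivatives of the power.} Put $\xi_i=A_i^{-1/2}X_i$ and $G_i=\Theta A_i^{1/2}vwA_i^{1/2}$. Then $\mathcal Y\xi_i=G_i\xi_i$, $0\preceq G_i\preceq C\,\Id$ and $\|G_i\|_{\rm HS}\le C\Theta\|A_i\|_{\rm HS}$. Let $y_j=\mathcal Y^jy$ and $\mu_j=\E_Qy_j$, so that $\mu_0=0$. For $j\ge1$,
\[
 y_j(t)=\frac{w(t)}d\sum_i\sum_{l=0}^j\binom jl(A_i^{1/2}G_i^l\xi_i)(t)\,(A_i^{1/2}G_i^{j-l}\xi_i)(t),
\]
and $\mu_j(t)=2^jw(t)d^{-1}\sum_i(A_i^{1/2}G_i^jA_i^{1/2})(t,t)$. In particular $y_1=\widehat Kv/\lambda$ and $\mu_1=Kv/\lambda$. These formulas, \eqref{eq:rows} and \eqref{eq:bilinear} give
\begin{equation}
 0\le\mu_j\le C\mu_1\le C,\qquad\int\mu_1=\Theta V,\qquad y_j(t)-\mu_j(t)\prec\sqrt{\alpha(t)/d}.
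 \label{eq:fields}
\end{equation}

\emph{Integrated linear terms.} Let $f$ be deterministic. Assume that $j\ge1$ and $|f|\le C$, or that $j=0$ and $|f|\le C\mu_1$. We claim that
\begin{equation}
 \sqrt{d/V}\int f(y_j-\mu_j)\prec1.
 \label{eq:integrated}
\end{equation}
The integral equals $d^{-1}\sum_i(\langle\xi_i,\Omega_i\xi_i\rangle-\tr\Omega_i)$, where
\[
 \Omega_i=\sum_l\binom jlG_i^lA_i^{1/2}fwA_i^{1/2}G_i^{j-l},\qquad\|\Omega_i\|_{\rm HS}\le C\|A_i\|_{\rm HS}.
\]
Use $y\le1+y^2$ in \eqref{eq:tangent}, and bound the norm of $A_i^{1/2}gy^2A_i^{1/2}$ by its trace. This gives $C_{i,g_X}\preceq\mathcal ZA_i$, with $\mathcal Z=2+2a\int gy^2\prec1+\theta a^3/d\le2$. Expanding in an orthonormal basis and using \eqref{eq:linear} gives $\|\Omega_i\xi_i\|^2\prec\|\Omega_i\|_{\rm HS}^2$. The form $\Gamma$ of the integral is therefore at most $4\mathcal Zd^{-2}\sum_i\|\Omega_i\xi_i\|^2\prec V/d$. By \eqref{eq:Lp}, its centered part satisfies the claim.

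For $j\ge1$, each term of $\Omega_i$ contains two Hilbert--Schmidt factors, so its trace norm is at most $C\Theta\|A_i\|_{\rm HS}^2$. By \eqref{eq:bias}, the mean of the integral is then $O(a\Theta V/d)$. For $j=0$ the same bound follows from $|\Et y|\le Ca/d$ and \eqref{eq:fields}. Finally, $a\Theta\sqrt{V/d}\le C\sqrt{\Theta a^3/d}\le C$ by \eqref{eq:V}. This proves \eqref{eq:integrated}.

\emph{Nonlinear terms.} Let $\mathcal P$ be the class of polynomials in $(1+y)^{-1},y_1,y_2,\dots$, with bounded deterministic coefficients, in which each monomial contains some $y_j$ with $j\ge1$. It is preserved by $\mathcal Y$. Expand $p\in\mathcal P$ to first order at the point $(y_j)_{j\ge0}=(\mu_j)_{j\ge0}$. The value $p(\mu)$ and the derivative in $y$ are $O(\mu_1)$, and the other first derivatives are bounded. Since $1+y\ge(1+M)^{-1}$, the remainder is $\prec\alpha(t)/d$. Now $\int\alpha/\sqrt{dV}\le\varepsilon$, so \eqref{eq:fields} and \eqref{eq:integrated} give
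\begin{equation}
 \sqrt{d/V}\int\big(p-p(\mu)\big)\prec1,\qquad\sqrt{d/V}\int|p(\mu)|\le C/\varepsilon_0.
 \label{eq:class}
\end{equation}
For $p=\mathcal Y\log(1+y)=y_1/(1+y)$ we have exactly $\sqrt{d/V}\int p(\mu)=1/\varepsilon_0$. Thus $U_1\prec\varepsilon_0$. For $k\ge1$, \eqref{eq:class} gives $\mathcal X^kU_1=-\varepsilon_0^{k+1}\mathcal Y^{k+1}W\prec\varepsilon_0^k$.

Integrate the first identity in \eqref{eq:loop} against $v=1+\lambda\mu_1$. Since $\int v\widehat Kz=\lambda\int y_1z$, the required identity holds with
\[
 U_2=\sqrt{d/V}\int p_2,\qquad p_2=\log(1+y)-y+\lambda(y_1z-\mu_1y).
\]
The function $p_2$ and its first derivatives vanish at $\mu$, so $U_2\prec\int\alpha/\sqrt{dV}\le\varepsilon$. Moreover $\mathcal Yp_2$ belongs to $\mathcal P$ and vanishes at $\mu$. Hence \eqref{eq:class} gives $\mathcal XU_2\prec\varepsilon_0$, and $\mathcal X^kU_2\prec\varepsilon_0^{k-1}$ for $k\ge2$. These bounds imply the stated ones.
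\end{proof}

\subsection{Expansion of the tilted service law}

For $\tau=\theta+\sigma/\sqrt{dV}=\theta+\sigma\varepsilon_0\Theta$, put
\[
 \mathcal G(\sigma)=\frac{D(\tau)}{D(\theta)}\exp\big\{-d[\Lambda(\tau)-\Lambda(\theta)-(\tau-\theta)b]\big\}
 =\exp\Big\{\frac{\sigma^2}2+\sum_{k\ge1}\psi_k\sigma^k\Big\}.
\]
Lemma~\ref{lem:analytic}, Cauchy's estimates and $\Lambda''=-V$ give $|\psi_k|\le C^k(\varepsilon^k+\varepsilon^{k-2}\mathbf1_{\{k\ge3\}})$. With
\[
 \Pi_*(\sigma)=1+\sum_{k=1}^4\psi_k\sigma^k+\tfrac12(\psi_1\sigma+\psi_3\sigma^3)^2,
\]
we therefore have, for complex $|\sigma|\le\varepsilon^{-1/3}$,
\begin{equation}
 |e^{-\sigma^2/2}\mathcal G(\sigma)-\Pi_*(\sigma)|\le C\varepsilon^3|\sigma|(1+|\sigma|)^8.
 \label{eq:taylor}
\end{equation}
For real $0\le\sigma\le2$, the definition of $R$ gives $\Et e^{-\sigma W}=\mathcal G(\sigma)e^{R(\tau)-R(\theta)}$. Here $\tau\le\Theta(\lambda+2\varepsilon)$. The saddle at $\tau$ is at least $g/(1+M)$, so the value of $a$ at $\tau$ is at most $(1+M)a$. Proposition~\ref{prop:laplace} thus yields
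\begin{equation}
 \Et e^{-\sigma W}=e^{\sigma^2/2}\Pi_*(\sigma)+O(\eta_*),\qquad0\le\sigma\le2.
 \label{eq:real}
\end{equation}

Write $\mathcal Nh=\int_\R h\phi$, and let $\He_k$ be the monic Hermite polynomials for $\phi$. Let $\pi_*$ be obtained from $\Pi_*$ by replacing $(-\sigma)^k$ with $\He_k$.

\begin{lemma}[Expansion on the boundary scale]
\label{lem:expansion}
If $h$ is continuous off zero and $|h|\le h_u$, then
\[
 \Et h(W)=\mathcal N(\pi_*h)+O\big(\eta_*/(1+u)\big).
\]
\end{lemma}

\begin{proof}
\emph{Stein operators.} Let $\chi(x)=1+e^{-x}$. For $|h|\le C\chi$, define
\[
 \mathcal Sh(x)=e^{x^2/2}\int_{-\infty}^x(h(s)-\mathcal Nh)e^{-s^2/2}ds,\qquad
 \mathcal S'h=x\,\mathcal Sh+h-\mathcal Nh.
\]
Thus $\mathcal S'h$ is the derivative of $\mathcal Sh$. For $x\ge0$ the integral equals minus the integral over $[x,\infty)$. The Mills ratio bound gives $(1+|x|)|\mathcal Sh|\le C\chi$, so both operators are bounded for the norm $\sup|h|/\chi$.

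Suppose $|h|\le h_u$. Then $|\mathcal Nh|\le C/(1+u)$. For $x\le0$ we have $e^{x^2/2}\int_{-\infty}^xe^{us-s^2/2}ds\le Ce^{ux}/(1+u+|x|)$, and it follows that
\begin{equation}
 (1+|x|)|\mathcal Sh(x)|+|\mathcal S'h(x)-h(x)|\le C/(1+u)\qquad(x\in\R).
 \label{eq:smoothing}
\end{equation}

\emph{Iteration.} Apply Lemma~\ref{lem:field} to $F\cdot\mathcal Sh(W)$. This is legitimate because $\mathcal Sh$ is locally Lipschitz and $C^1$ off zero, while $W$ is bounded below and, being nonconstant and analytic, has a null zero set. We obtain
\[
 \Et[Fh(W)]=\Et F\cdot\mathcal Nh+\Et[U_1F\,\mathcal S'h(W)]-\Et[(U_2F+\mathcal XF)\,\mathcal Sh(W)].
\]
Start from $F=1$ and iterate nine times. This gives
\[
 \Et h(W)=\sum_{|\mathsf w|\le8}\Et F_{\mathsf w}\cdot\mathcal N(\mathsf wh)+\sum_{|\mathsf w|=9}\Et[F_{\mathsf w}\,(\mathsf wh)(W)],
\]
where $\mathsf w$ runs over words in $\mathcal S,\mathcal S'$, and $F_{\mathsf w}$ does not depend on $h$. By Leibniz's rule, $F_{\mathsf w}$ is a sum of signed products $\prod_l\mathcal X^{k_l}U_{j_l}$ with $\sum_l(k_l+1)=|\mathsf w|$. Hence $F_{\mathsf w}\prec\varepsilon^3$ when $|\mathsf w|=9$. Since $\|\chi(W)\|_2\le C$ by \eqref{eq:real}, the second sum is $O(\varepsilon^3)$ whenever $|h|\le\chi$.

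If $|h|\le h_u$, then \eqref{eq:smoothing} gives $\mathsf wh=O(\chi/(1+u))$ for every word containing $\mathcal S$, and $(\mathcal S')^9h=h+O(\chi/(1+u))$. The coefficient of this last word is $U_1^9\prec\varepsilon_0^9$, and $\varepsilon_0(1+u)=\varepsilon_0+\lambda\le2$. In this case the second sum is therefore $O(\varepsilon^3/(1+u))$.

\emph{Identification of the polynomial.} Gaussian integration by parts gives
\[
 \mathcal N(\He_k\mathcal Sh)=-\frac{\mathcal N(\He_{k+1}h)}{k+1},\qquad
 \mathcal N(\He_k\mathcal S'h)=-\frac{\mathcal N(\He_{k+2}h)}{k+2}.
\]
The first sum thus equals $\sum_{k\le16}c_k\mathcal N(\He_kh)$, with numbers $c_k$ independent of $h$. For $h(x)=e^{-\sigma x}$ and $0\le\sigma\le1$, it is $e^{\sigma^2/2}\sum_kc_k(-\sigma)^k$. Comparison with \eqref{eq:real} shows that $\sum_kc_k(-\sigma)^k-\Pi_*(\sigma)=O(\eta_*)$ on $[0,1]$. The degree is at most $16$, so every coefficient of this difference is $O(\eta_*)$. Finally, $|\mathcal N(\He_kh)|\le C/(1+u)$ when $|h|\le h_u$.
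\end{proof}

\subsection{From the expansion to the tail formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Large standardized distance.} Suppose $\eta\le c\lambda^2$, so that $u^{-1}\le\varepsilon/\lambda$ is small. The odd coefficients of $\Pi_*$ are $O(\varepsilon)$, and its nonconstant even coefficients are $O(\varepsilon^2)$. Odd Hermite polynomials vanish at zero. Hence $\phi(x)\pi_*(x)=\phi(0)+O(\varepsilon^2+x^2)$ on $\R$. For continuous $f$ with $|f|\le1$, Lemma~\ref{lem:expansion} gives
\[
 \Et[f(-uW)h_u(W)]=\frac{\phi(0)}u\Big(\int_0^\infty f(x)e^{-x}dx+O(\eta/\lambda^2)\Big).
\]
Taking $f=1$ in \eqref{eq:tail} proves the first bound in \eqref{eq:deficit}. Dividing the display by its value at $f=1$ proves the second, since the quotient on the left is the conditional mean of $f(\theta d(b-S_d))$.

Furthermore, $\Phi(-r)=\phi(r)(r^{-1}+O(r^{-3}))$. Together with \eqref{eq:ru} and $D\ge1$, this gives
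\begin{equation}
 \PLR=P_0\,(1+O(u^{-2})).
 \label{eq:LRzero}
\end{equation}
For any fixed $\theta_0>0$, we have proved \eqref{eq:main} for $\theta\ge\theta_0$ and $\eta$ small enough in terms of $\theta_0$.

\emph{Small multipliers.} Let $\theta\le\theta_0$, where $\theta_0\le1$ will be chosen small in terms of $M,T$. Now $D\asymp1$, $\varepsilon\asymp(dV)^{-1/2}$ and $\varepsilon u\asymp\lambda$. Fourier inversion gives
\begin{equation}
 \mathcal N(\He_kh_u)=\frac1{2\pi\mathrm i}\int_{\mathrm i\R}(-\sigma)^ke^{\sigma^2/2}\frac{d\sigma}{u+\sigma}.
 \label{eq:fourier}
\end{equation}
Thus $\mathcal N(\pi_*h_u)$ is the integral of $e^{\sigma^2/2}\Pi_*(\sigma)$ against the same measure. Restrict it to $|\sigma|\le\varepsilon^{-1/3}$ and replace the integrand by $\mathcal G$. The discarded tails are $O(\varepsilon^4)$. By \eqref{eq:taylor} and $|\sigma|/|u+\sigma|\le\min(1,|\sigma|/u)$, the total error is $O(\varepsilon^3/(1+u))$.

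Define $\xi(\tau)$ by
\[
 \tfrac12V\xi^2=\Lambda(\theta)+(\tau-\theta)b-\Lambda(\tau),\qquad\xi'(\theta)=1.
\]
By Lemma~\ref{lem:analytic}, $\xi=(\tau-\theta)(1+O(|\tau-\theta|))$ is conformal on a disc of fixed radius about $\theta$, with uniform bounds. From \eqref{eq:tail} and Lemma~\ref{lem:expansion},
\[
 e^{dI-R(\theta)}P_d(b)=\frac1{2\pi\mathrm i}\int e^{dV\xi^2/2}D(\tau)\frac{d\tau}\tau+O\Big(\frac{\eta_*}{1+u}\Big).
\]
The integral is over a vertical segment centered at $\theta$, of length comparable to $\varepsilon^{2/3}$.

For small $\theta_0$, the point $\tau=0$ lies well inside the disc. Since $\Lambda(0)=0$, its image is $-\xi_0$, where $\xi_0=\sqrt{2I/V}=r/\sqrt{dV}\asymp\theta$. Since $D(0)=1$,
\[
 \frac{D(\tau)}\tau\frac{d\tau}{d\xi}=\frac1{\xi+\xi_0}+k(\xi),\qquad k(0)=\frac D\theta-\frac1{\xi_0},
\]
where $k$ is holomorphic on a fixed disc. The maximum principle bounds $k$ by $C$ there.

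The image of the segment satisfies $|\operatorname{Re}\xi|\le C|\operatorname{Im}\xi|^2$ and meets the real axis only at zero. We may therefore move it to the imaginary axis without crossing the pole. The connecting pieces contribute $O(e^{-c\varepsilon^{-2/3}})$, as does the extension of the pole term to the whole axis. By \eqref{eq:fourier}, the pole term gives $\mathcal Nh_r=e^{r^2/2}\Phi(-r)$. In the other term the linear part of $k$ integrates to zero, leaving $k(0)/\sqrt{2\pi dV}+O(\varepsilon^3)$. The two main terms add up to $e^{dI}\PLR$. Since $\varepsilon^3(1+u)\le C\eta_*$,
\[
 e^{dI-R(\theta)}P_d(b)=e^{dI}\PLR+O\big(\eta_*/(1+u)\big).
\]
Finally $r\asymp u$, so $e^{dI}\PLR\ge c/(1+u)-C\varepsilon$. This is at least $c/(2(1+u))$ when $\theta_0$ and $\eta$ are small, because $\varepsilon(1+u)\le C(\varepsilon+\lambda)$. Division and $|R(\theta)|\le C\eta_*$ complete the proof.
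\end{proof}

\section{The whole range of thresholds}
\label{sec:range}

We return to continuous time and estimate $\eta$. Put
\[
 \nu=\frac1d\sum_i\iint C_i(t,s)^2\,dt\,ds,
\]
and let $\lambda_{ik}$ be the eigenvalues of $C_i$. Since $g\le\theta$, we have $A_i\succeq C_{i,\theta}$. By \eqref{eq:V},
\begin{equation}
 \Theta^2V\ge\frac cd\sum_{i,k}\Big(\frac{\Theta\lambda_{ik}}{1+2\theta\lambda_{ik}}\Big)^2\ge c\nu.
 \label{eq:lowerV}
\end{equation}
For a fixed finite list of nonzero covariances, $\nu$ is bounded below uniformly over all type counts.

\begin{corollary}[Arbitrary covariances]
\label{cor:arbitrary}
For every $\theta>0$ we have $\eta\le C(1+\theta)^2/(d\nu)$. Consequently, given $\nu_0,\theta_+>0$, there are $C,d_0$ depending only on $M,T,\nu_0,\theta_+$ such that \eqref{eq:headline} holds whenever $\nu\ge\nu_0$, $d\ge d_0$ and $0<\theta\le\theta_+$.
\end{corollary}

\begin{proof}
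Insert \eqref{eq:lowerV}, $\alpha\le M^2$, $a\le M$ and $\nu\le M^2T^2$ in \eqref{eq:eta}, and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Uniformity down to zero service}

\begin{theorem}[Exponent at least one quarter]
\label{thm:whole}
Assume \eqref{eq:holder} with $1/4\le H\le1$.
\begin{enumerate}
\item Given $\nu_0>0$, there are $C,d_0$ depending only on $M,T,L,H,\nu_0$ such that \eqref{eq:headline} holds for all $0<b<b_0$, whenever $\nu\ge\nu_0$ and $d\ge d_0$.
\item If $H>1/4$ and some $C_i$ has infinite rank, then for fixed $d\ge1$ both $P_d(b)/\PLR$ and $P_d(b)/P_0$ tend to one as $b\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Constants may now depend on $L$ and $H$. Choose an interval in $[0,T]$ that contains $t$ and has length $l=T\Theta^{-1/(1+2H)}$. Write $X_i(t)$ as the average of $X_i$ over this interval plus a remainder. Under $Q$, the average has variance at most $\|A_i\|/l\le C/(\Theta l)$. The remainder has variance at most $Ll^{2H}$, because $A_i\preceq C_i$. Hence
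\[
 a\le C\Theta^{-2H/(1+2H)}.
\]

Cauchy--Schwarz under $Q$ also gives $|A_i(t,s)-a_i(t)|\le\sqrt{La_i(t)}\,|t-s|^H$. Thus $A_i(t,s)\ge a_i(t)/2$ on a set of $s$ of measure at least $c\,a_i(t)^{1/(2H)}$. By \eqref{eq:V}, $V\ge cd^{-1}\sum_i\int a_i^{2+1/(2H)}$. Since $2-1/(2H)\ge0$,
\[
 \Big(\int\alpha\Big)^2\le\frac Td\sum_i\int a_i^4\le Ca^{2-1/(2H)}V.
\]
Substitution in \eqref{eq:eta} gives
\begin{equation}
 \eta\le\frac Cd\Big(\frac1{\Theta^2V}+\Theta^{-(4H-1)/(1+2H)}\Big).
 \label{eq:etaholder}
\end{equation}
By \eqref{eq:lowerV} this is $O(d^{-1})$ uniformly in $\theta$, and Theorem~\ref{thm:main} proves part 1. Under the assumptions of part 2, the sum in \eqref{eq:lowerV} diverges as $\theta\to\infty$. Then $\eta\to0$, and \eqref{eq:main} and \eqref{eq:deficit} apply.
\end{proof}

For a fixed finite list of stationary OU types, $H=1/2$ and $\lambda_{ik}\asymp k^{-2}$. In this case \eqref{eq:lowerV} and \eqref{eq:etaholder} give $\eta\le C(1+\theta)^{-1/2}/d$, so the error bound improves as the threshold approaches zero.

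\subsection{Failure below one quarter}

\begin{theorem}[Exponent below one quarter]
\label{thm:rough}
Let $0<H<1/4$ and $T=1$, and let every path have covariance
\[
 C_i(t,s)=\sum_{k\in\mathbb Z}(1+|k|)^{-1-2H}e^{2\pi\mathrm ik(t-s)}.
\]
Then \eqref{eq:holder} holds. There are $c,C,b_*>0$, depending only on $H$, such that for all $d\ge1$ and $0<b\le b_*$,
\[
 0\le\frac{P_d(b)}{\PLR}\le C\sqrt d\,b^{-1/(4H)}\exp\Big(-\frac cd\,b^{\,2-1/(2H)}\Big).
\]
In particular, for every fixed $d$ the ratio tends to zero as $b\downarrow0$.
\end{theorem}

\begin{proof}
Put $p=1+2H$. The increment variance is at most $C\sum_k\min(1,k^2|t-s|^2)(1+|k|)^{-p}\le C|t-s|^{2H}$. This gives \eqref{eq:holder}, and also a continuous version of the paths. The saddle is constant, with $\theta=g(1+a)$ and $b=\log(1+a)$, and
\[
 a=\sum_k\frac1{(1+|k|)^p+2g},\qquad\beta a=\sum_k\frac{2g}{((1+|k|)^p+2g)^2}.
\]
As $g\to\infty$, Riemann sums give $a\asymp g^{1/p-1}$ and
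\[
 \beta\longrightarrow\frac{\int_0^\infty(1+x^p)^{-2}dx}{\int_0^\infty(1+x^p)^{-1}dx}=1-\frac1p<\frac13.
\]
For small $b$ it follows that $\theta a^3\asymp b^{2-1/(2H)}$ and $u^2\asymp d\theta a\beta\asymp d\,b^{-1/(2H)}$.

Also $2\beta+\beta_4\le3\beta<1$, so \eqref{eq:second} gives $R(\theta)\le-\theta a^3/d$ for small $b$, uniformly in $d$. By Chernoff's inequality,
\[
 P_d(b)\le De^{-dI+R(\theta)}=\sqrt{2\pi}\,u\,e^{R(\theta)}P_0.
\]
Since $u$ is large, \eqref{eq:LRzero} gives $\PLR\ge P_0/2$. The stated bound follows.
\end{proof}

\subsection{The order of the error is attained}
\label{sec:frozen}

Take the frozen channel $C_i\equiv1$ with $T=1$, which also serves as a check in \cite[Section~8]{XZ}. Put $n=d/2$ and $b=\log(1+x)$, with $0<x<1$. Then $P_d(b)=\Prb(\chi_d^2\le dx)$. The saddle has $A_i\equiv x$ and $2g=x^{-1}-1$, and $K$ has the single nonzero eigenvalue $x(1-x)/(1+x)$. Therefore
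\[
 r^2=2n(x-1-\log x),\qquad\frac Du=\frac1{(1-x)\sqrt n}.
\]
Temme's uniform expansion of the incomplete gamma function \cite{Temme} states that, uniformly for $x$ near one,
\[
 \Prb(\chi_d^2\le dx)=\Phi(-r)+\phi(r)\Big(\frac1{(1-x)\sqrt n}-\frac1r\Big)-\frac{\phi(r)}{n^{3/2}}\big(c_1(x)+O(n^{-1})\big),
\]
where $c_1$ is continuous and $c_1(1)=-1/540$. The first two terms are $\PLR$, which is comparable to $\phi(r)/(1+\theta\sqrt d)$. For small $\theta$ and large $d$ we obtain
\[
 \frac{P_d(b)}{\PLR}-1\asymp\frac1d\Big(\theta+\frac1{\sqrt d}\Big).
\]
Thus neither term on the right side of \eqref{eq:headline} can be improved in order.

\begin{thebibliography}{99}

\bibitem{AL}
Albeverio, S. and Liang, S. (2005). Asymptotic expansions for the Laplace approximations of sums of Banach space-valued random variables. \emph{Ann. Probab.} \textbf{33} 300--336.

\bibitem{Barbour}
Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields} \textbf{72} 289--303.

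\bibitem{Bleistein}
Bleistein, N. (1966). Uniform asymptotic expansions of integrals with stationary point near algebraic singularity. \emph{Comm. Pure Appl. Math.} \textbf{19} 353--370.

\bibitem{BL}
Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} \textbf{22} 366--389.

\bibitem{BS}
Brydges, D. and Spencer, T. (2012). Fluctuation estimates for sub-quadratic gradient field actions. \emph{J. Math. Phys.} \textbf{53} 095216.

\bibitem{BCS}
Buchholz, S., Cotar, C. and Schweiger, F. (2026). Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian Free Field. arXiv:2608.14526.

\bibitem{Daniels}
Daniels, H. E. (1987). Tail probability approximations. \emph{Int. Stat. Rev.} \textbf{55} 37--48.

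\bibitem{DGR}
Delgadino, M. G., Gvalani, R. and Rosenzweig, M. (2026). Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert--Schmidt regime. arXiv:2609.02743.

\bibitem{LLW}
Lambert, G., Ledoux, M. and Webb, C. (2019). Quantitative normal approximation of linear statistics of $\beta$-ensembles. \emph{Ann. Probab.} \textbf{47} 2619--2685.

\bibitem{LR}
Lugannani, R. and Rice, S. (1980). Saddle point approximation for the distribution of the sum of independent random variables. \emph{Adv. in Appl. Probab.} \textbf{12} 475--490.

\bibitem{MPS}
Mansanarez, P., Poly, G. and Swan, Y. (2025). Edgeworth expansion on Wiener chaos. arXiv:2510.14002.

\bibitem{NP}
Nazarov, A. and Petrova, Y. (2023). $L_2$-small ball asymptotics for Gaussian random functions: a survey. arXiv:2305.08927.

\bibitem{SZ}
Spencer, T. and Zirnbauer, M. R. (2004). Spontaneous symmetry breaking of a hyperbolic sigma model in three dimensions. \emph{Comm. Math. Phys.} \textbf{252} 167--187.

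\bibitem{Temme}
Temme, N. M. (1979). The asymptotic expansion of the incomplete gamma functions. \emph{SIAM J. Math. Anal.} \textbf{10} 757--766.

\bibitem{XZ}
Xu, H. and Zhao, H. (2026). Large deviations and conditional laws for a time-integrated logarithm of averaged Gaussian squares. arXiv:2611.27682.

\end{thebibliography}
\end{document}
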